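\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\qedsymbol}{\rule{1ex}{1ex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\adR}{\mathrm{ad}_R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}

\title{A Riemann--Hilbert Correspondence for the Bicovariant
Differential Calculi on Quantum Groups}
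\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group and $0<q<1$. We classify the
nondegenerate flat connections on all vector bundles over the quantum
group $G_q$ up to entire gauge transformations. They correspond to
holomorphic vector bundles on a compact orbifold
$\z/(\pi_1(G)\times\pi_1(G^\vee))$, where $\z$ is the centre of the Lie
algebra and $G^\vee$ is the Langlands dual group. For simply connected $G$
each such connection is gauge equivalent to a constant one given by
central elements of $G$. For $GL_q(N)$ one obtains the vector bundles on
an elliptic curve. The main tool is a study of bounded
representations of $\OO(G_q)$ which need not preserve the involution.
\end{abstract}

AMS subject classification: 17B37, 39A13, 58B32, 81R50

\section{Introduction}

Differential geometry on a quantum group starts from a bicovariant
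differential calculus in the sense of Woronowicz \cite{Wo}. These calculi
were classified by Heckenberger and Schm\"udgen \cite{HS} for $SL_q(n+1)$
and $Sp_q(2n)$, and by Baumann and Schmitt \cite{BS} in all types. With a
calculus one has connections, curvature and gauge transformations
\cite{BM}, and one wants to know whether they reflect the topology of the
group. The basic classical theorem of this kind says that a flat
connection is determined by its monodromy. In particular, every solution
of the Maurer--Cartan equation $\mathrm d\omega+\omega\wedge\omega=0$ on a
simply connected Lie group has the form $g^{-1}\mathrm dg$.

On quantum groups the linear problem, that is, de Rham cohomology, was
treated by Heckenberger and Sch\"uler \cite{HSch}. The nonlinear equation
has been solved for some finite groups, see \cite{MR}. For a torus it is
the compatibility condition for a system of linear $q$-difference
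equations. The theory of these systems goes back to Birkhoff \cite{Bi},
and their monodromy is a vector bundle on an elliptic curve or a complex
torus \cite{BG,SV,PR,RSZ}. We know of no earlier classification on a
Drinfeld--Jimbo quantum group with nonabelian $G$, not even on $SL_q(2)$.
There are no paths along which to integrate, and the vector fields are
difference operators with noncommuting coefficients.

This paper solves the problem for all connected reductive groups $G$ and
all $q\in(0,1)$. Neither the bundle nor the connection is assumed to be
covariant or unitary. We assume only that the connection is {\it
nondegenerate}. For a system $y(qx)=a(x)y(x)$ this is the usual
requirement that the matrix $a(x)$ be invertible. Our main result
(Theorem \ref{t-main}) is an equivalence between such connections and
vector bundles on an orbifold built from the fundamental groups of $G$ and
of its dual. The first group gives the classical monodromy. The second is
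a quantum effect, and its characters are the admissible numbers $\zeta$ of
\cite{HS}. For semisimple $G$ no elliptic moduli remain, and there are
finitely many gauge classes in each rank. As a byproduct, the
categories attached to $G$ and $G^\vee$ are equivalent after a modular
transformation of $q$.

The proof uses the description of the locally finite part of the quantized
enveloping algebra by Joseph and Letzter \cite{JL}, the representations of
$\OO(G_q)$ found by Soibelman \cite{KoS}, and the formula of Reshetikhin
and Yakimov \cite{RY} for the Haar state. A flat connection turns each
Soibelman representation into a new bounded representation. The vacuum
vectors of the latter form a vector bundle on a product of elliptic
curves. We show that this bundle is trivial, and that its sections extend
to horizontal sections on the whole quantum group.

Section \ref{s-conn} contains the definitions and the construction of flat
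connections. The analysis is done in Section \ref{s-bim}, whose result is
Theorem \ref{t-bim}. The main results are stated and proved in Section
\ref{s-class}. Section \ref{s-deg} shows that nondegeneracy cannot be
dropped. We do not classify degenerate connections. Nor do we classify
polynomial connections up to polynomial gauge transformations, which is a
finer problem (see Example \ref{e-irr}).

All algebras are over $\C$. We use Sweedler's notation
$\Delta(a)=a_{(1)}\otimes a_{(2)}$ and put
$\adR(X)Y=S(X_{(1)})YX_{(2)}$. Left and right multiplication by $a$ are
denoted by $L_a$ and $R_a$. The letter $C$ stands for positive constants.

\section{Flat connections on quantum groups}\label{s-conn}

\subsection{The quantum group and its entire functions}

Let $G$ be a connected complex reductive group with maximal torus $T$,
character lattice $\Lambda$ and cocharacter lattice $\Lambda^\vee$. Let
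$Q$ and $Q^\vee$ be the root and coroot lattices, $\alpha_i$ the simple
roots, $\rho$ the half sum of the positive roots and $w_0$ the longest
element of the Weyl group. We fix an invariant scalar product on
$\Lambda\otimes\mathbb R$ and use it to identify $\Lambda\otimes\C$ with
the Lie algebra of $T$. Let $0<q<1$. We put
$q_i=q^{(\alpha_i,\alpha_i)/2}$ and $q^\mu=\exp(\mu\log q)\in T$.

The quantized enveloping algebra $U$ has generators $E_i,F_i$ and $K_\mu$,
$\mu\in\Lambda\otimes\mathbb R$, where $K_\mu$ acts by $q^{(\mu,\nu)}$ on
vectors of weight $\nu$. Put $K_i=K_{\alpha_i}$ and $f_i=K_iF_i$. With the
conventions of \cite{KS} we have
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad
\Delta(f_i)=f_i\otimes K_i+1\otimes f_i,\quad
E_i^*=f_i,\quad K_\mu^*=K_\mu .
\]
The Hopf $*$-algebra $\OO(G_q)$ is spanned by the matrix coefficients of
the finite dimensional $U$-modules with weights in $\Lambda$. We regard
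$U$ as an algebra of functionals on it. It acts by
$X\tr a=a_{(1)}X(a_{(2)})$ and $a\tl X=X(a_{(1)})a_{(2)}$, and
$(X\tr a)^*=S(X)^*\tr a^*$. We write $K^r_\eta a=K_\eta\tr a$ and
$K^l_\eta a=a\tl K_\eta$. An element $a$ has {\it weight} $(\mu,\nu)$ if
$K^l_\eta a=q^{(\eta,\mu)}a$ and $K^r_\eta a=q^{(\eta,\nu)}a$ for all
$\eta$. In this case we set $t\tr a=t^\nu a$ for $t\in T$.

Let $h$ be the Haar state and $L^2$ the completion of $\OO(G_q)$ in the
norm $\|a\|_2=h(a^*a)^{1/2}$. The action $\tr$ is a $*$-representation for
this norm. Let $a_\lambda$ denote the Peter--Weyl components of
$a\in L^2$. The space of {\it entire functions} is
\[
\E(G_q)=\Big\{a\in L^2\ \Big|\ \sum\nolimits_\lambda
R^{|\lambda|}\|a_\lambda\|_2<\infty\text{ for all }R>0\Big\}.
\]
For $q=1$ this is the algebra of holomorphic functions on $G$. By the
orthogonality relations, the $C^*$-norm and the $L^2$-norm on the
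$\lambda$-th component agree up to a factor $C^{|\lambda|}$. The norms of
the elements of $U$ and $T$ on this component also grow at most
exponentially. Hence $\E(G_q)$ is a Fr\'echet $*$-subalgebra of the
$C^*$-completion of $\OO(G_q)$, the algebra $U$ acts on it from both sides, and $T$
acts holomorphically.

\subsection{Connections: basic concepts}\label{ss-basic}

A corepresentation $v$ of $\OO(G_q)$ gives a bicovariant calculus
$\Gamma(v)$. Its quantum Lie algebra $\mathcal X(v)$ is spanned by the
functionals $l^i_j-\delta_{ij}\varepsilon$, where
$l^i_j=\sum_kS({l^-}^i_k){l^+}^k_j$, see \cite[2.2]{HS}. By
\cite{JL,HS,BS},
\[
\F:=\C\varepsilon+\sum_v\mathcal X(v)
=\bigoplus_{\lambda\in\Lambda\text{ dominant}}\adR(U)K_{-2\lambda},
\]
the summands on the right are finite dimensional, and $\F$ is a subalgebra
of $U$ with $\Delta(\F)\subset\F\otimes U$.

A {\it vector bundle} on $G_q$ is a finitely generated projective right
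$\E(G_q)$-module $M$. Choose dual bases $X_j$ of $\mathcal X(v)$ and
$\omega_j$ of the left invariant forms, so that
$\mathrm da=\sum(X_j\tr a)\omega_j$. A map
$\nabla m=\sum X_jm\otimes\omega_j$ is a connection on $M$ if and only if
\begin{equation}\label{leibniz}
X(ma)=(X_{(1)}m)(X_{(2)}\tr a),\qquad m\in M,\ a\in\E(G_q),
\end{equation}
for $X\in\mathcal X(v)$. Its curvature is
\[
\nabla^2m=\sum X_jX_km\otimes\omega_j\wedge\omega_k
+\sum X_jm\otimes\mathrm d\omega_j .
\]
In the universal higher order calculus the left invariant two-forms are
dual to the space of relations $\sum c_{jk}X_jX_k=\sum c_jX_j$ valid in
$U$, and $\mathrm d\omega_j$ takes the value $-c_j$ on such a relation.
Thus the curvature vanishes if and only if these relations hold on $M$.
A compatible system of flat connections for the calculi $\Gamma(v)$ is
therefore the same as the following.

\begin{defin}
A {\it flat connection} on a vector bundle $M$ is an $\F$-module structure
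on $M$ which satisfies (\ref{leibniz}). Morphisms are $\E(G_q)$-linear
maps commuting with $\F$.
\end{defin}

If $\mathcal X(v)$ generates $\F$ with defining relations of degree at
most two, then the single calculus $\Gamma(v)$ suffices.

\begin{lemma}\label{l-fields}
(i) The map $b\otimes X\mapsto R_b\circ(X\tr)$ from $\OO(G_q)\otimes U$ to
$\End\OO(G_q)$ is injective.\\
(ii) Let $Y\in\F$, and write $\adR(X)Y=\sum_jX(v_j)Y_j$ for $X\in U$, with
$v_j\in\OO(G_q)$ and $Y_j\in\F$. Then $a\tl Y=\sum_j(Y_j\tr a)v_j$.
\end{lemma}

\begin{proof}
If $\sum(X_j\tr a)b_j=0$ for all $a$, then
$\sum X_j(a)b_j=\sum S(a_{(1)})(X_j\tr a_{(2)})b_j=0$. This gives (i).
Pairing with $U$ shows that
$S(b_{(1)})Y(b_{(2)})b_{(3)}=\sum Y_j(b)v_j$. Now (ii) follows from
$a\tl Y=a_{(1)}S(a_{(2)})Y(a_{(3)})a_{(4)}$.
\end{proof}

Let $\D_+(G)$ be the algebra of operators on $\OO(G_q)$ spanned by the
$R_b\circ(X\tr)$ with $X\in\F$. By (i) it acts on every bundle with a flat
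connection. By (ii) it contains the operators $\tl\,Y$, $Y\in\F$, as well.

\begin{defin}
A flat connection on $M$ is {\it nondegenerate} if $K^r_{-2\lambda}$ and
$K^l_{-2\lambda}$ act bijectively on $M$ for all dominant
$\lambda\in\Lambda$.
\end{defin}

It is enough to check this for one regular $\lambda$. On a free module
each of the two operators is a translation followed by a matrix over
$\E(G_q)$. The condition says that these two matrices are invertible.

The operators $K^r_{-2\lambda}$ and $K^l_{-2\lambda}$ commute with each
other and normalize $\D_+(G)$. So the algebra $\D(G)$ of operators generated by $\D_+(G)$
and their inverses is an Ore localization of $\D_+(G)$, and it acts on $M$ if the
connection is nondegenerate. Let $U^0$ be the subalgebra of $U$ generated
by all $E_i,f_i,K_i^{\pm2}$. From
\[
\adR(E_i)Y=YE_i-E_iK_i^{-1}YK_i,\qquad
\adR(F_i)Y=K_iYK_i^{-1}f_i-f_iY
\]
we get
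\begin{equation}\label{parity}
\adR(U)K_{-2\lambda}\subset U^0K_{-2\lambda}.
\end{equation}
The same formulas show that $\F$ and the $K_{2\mu}$, $\mu\in\Lambda$,
generate the algebra $U^{\rm ev}=\sum_{\mu\in\Lambda} U^0K_{2\mu}$. Thus
$\D(G)$ contains both actions of $U^{\rm ev}$.

\subsection{Construction of flat connections}\label{ss-constr}

Let $Z$ be the connected centre of $G$, let $\z$ be its Lie algebra and
$\mathrm{pr}$ the orthogonal projection onto $\z$. The group
\[
\Pi=\Lambda^\vee/Q^\vee\times\Lambda/Q=\pi_1(G)\times\pi_1(G^\vee)
\]
acts on $\z$, the element $(\eta,\mu)$ by translation by
$2\pi\mathrm i\,\mathrm{pr}(\eta)+2\log q\cdot\mathrm{pr}(\mu)$. The kernel is
finite, and the quotient is a compact complex torus. A {\it $\Pi$-bundle}
is a $\Pi$-equivariant holomorphic vector bundle on $\z$.

Let $G'$ be the simply connected cover of the derived group,
$\tilde G=G'\times Z$, and let $\Xi$ be the kernel of $\tilde G\to G$. We
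abbreviate
\[
A=\OO(G'_q),\qquad\E'=\E(G'_q),\qquad\E=\E(\tilde G_q).
\]
Then $\E$ is the algebra of holomorphic maps $Z\to\E'$, and
$\E(G_q)=\E^\Xi$. By the antipode axiom $\E$ is strongly graded by the
characters of $\Xi$. Therefore
$M\mapsto\tilde M=M\otimes_{\E(G_q)}\E$ is an equivalence between vector
bundles on $G_q$ and $\Xi$-equivariant vector bundles on $\tilde G_q$.

We have $\Xi=\pi_1(G)/\pi_1(Z)$, and $Z$ is a Stein manifold. Hence by
\cite{Fo} a $\Pi$-bundle is the same as a finitely generated projective
$\E(Z)$-module $W$ with commuting semilinear actions of $\Xi$ and of the
$K_{2\mu}$, $\mu\in\Lambda$, such that all $K_i^2$ act trivially. Letting
$E_i$ and $f_i$ act by zero, we make $W$ a $U^{\rm ev}$-module. Then
\[
M(W)=(W\otimes_{\E(Z)}\E)^\Xi,\qquad
X(w\otimes a)=X_{(1)}w\otimes X_{(2)}\tr a,
\]
is a vector bundle on $G_q$ with a flat connection. By (\ref{parity}) and
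Lemma \ref{l-fields}(ii) we have
$K^l_{-2\lambda}(w\otimes a)=K_{-2\lambda}w\otimes K^l_{-2\lambda}a$.
The same holds for $K^r_{-2\lambda}$, so the connection is nondegenerate.

\section{Flat bimodules and their horizontal sections}\label{s-bim}

In this section we work on $\tilde G$. Let $P$ be the weight lattice of
$G'$, $T'$ its maximal torus, $\tilde T=T'\times Z$, and $Q_+$ the
semigroup spanned by the $\alpha_i$ and $0$. An element of $A$ of weight
$(\mu,\nu)$ is said to have {\it degree} $\nu-w_0\mu\in Q$.

\subsection{The Soibelman representations}

We recall the following facts from \cite[Chapter 9]{Jo} and
\cite[Chapter 3]{KoS}. For dominant $\lambda\in P$ let $A_+(\lambda)$ be
the space of matrix coefficients of a highest weight vector of weight
$\lambda$. It is annihilated by all $E_i\tr$, and its degrees lie in $Q_+$.
Its part of degree zero is spanned by one element $s_\lambda$, of weight
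$(w_0\lambda,\lambda)$. The algebra $A$ is spanned by the spaces
$A_+(\lambda)A_+(\lambda')^*$. For $a$ of degree $\beta$ one has
\begin{equation}\label{normal}
s_\lambda a=q^{(\lambda,\beta)}as_\lambda,\qquad
s^*_\lambda a=q^{(\lambda,\beta)}as^*_\lambda .
\end{equation}
The Soibelman representation $\pi$ attached to $w_0$ is a
$*$-representation of $A$ on a Hilbert space
$H=\bigoplus_{\beta\in Q_+}H_\beta$. Here $\dim H_\beta$ is the number of
partitions of $\beta$ into positive roots, and $H_0$ is spanned by a unit
vector $e_0$. The algebraic sum of the $H_\beta$ is $H^\fin=\pi(A)e_0$.
We can normalize $s_\lambda$ so that $\pi(s_\lambda)=q^{(\lambda,\beta)}$
on $H_\beta$. Then $s_\lambda s_{\lambda'}=s_{\lambda+\lambda'}$, and
unitarity of the conjugate corepresentation gives
\begin{equation}\label{unitary}
1=s_\lambda s_\lambda^*+\sum\nolimits_jc_jc_j^*,
\end{equation}
where the $c_j\in A_+(\lambda)$ have weights and nonzero degrees. We put
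$\tau=s_\rho s_\rho^*$, and we write $s_i$ for $s_\lambda$ when $\lambda$
is the $i$-th fundamental weight.

For $t=(t',z)\in\tilde T$ and $a\in\E$ let $\pi_t(a)=\pi(t'\tr a(z))$.
This is a bounded operator depending holomorphically on $t$, and
$\pi_t(K_\nu\tr a)=\pi_{tq^\nu}(a)$. By \cite{RY},
\begin{equation}\label{haar}
h(a)=\mathrm{const}\int\Tr\big(\pi(\tau)\pi_t(a)\big)\,dt,\qquad a\in A,
\end{equation}
where the integral is over the maximal compact subgroup of $T'$. In
particular the $\pi_t$ separate the elements of $\E$. By (\ref{normal}) the
$s_\lambda$ and $s_\lambda^*$ are normal elements of $\E$, and they are not
zero divisors. Let $A_\loc\subset\E_\loc$ be the localizations at these
elements. The action $\tr$ extends to them, and $\pi_t$ extends to a
representation of $\E_\loc$ on $H^\infty=\bigcap_n\pi(\tau)^nH$.

After localization the action of $U$ is almost inner. This is known, see
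\cite{Jo} and, for $SU_q(2)$, \cite{SW}. We need the following form of it.

\begin{lemma}\label{l-inner}
Let $x_i=(q_i^{-2}-1)^{-1}(s_i^*)^{-1}(E_i\tr s_i^*)$ and
$y_i=q_i^{-2}x_i^*$. Then $x_i$ has weight $(0,\alpha_i)$, and for
$a\in\E_\loc$ we have
\begin{gather}
E_i\tr a=x_i(K_i\tr a)-ax_i,\qquad f_i\tr a=y_i(K_i\tr a)-ay_i,
\label{inner}\\
x_i^*x_i-q_i^{-2}x_ix_i^*=q_i(1-q_i^2)^{-1}.\label{boson}
\end{gather}
\end{lemma}

\begin{proof}
Apply $E_i$ to the second relation in (\ref{normal}), and use the same
relation for $E_i\tr a$. The result is
\[
(1-q_i^{-2})\,E_i\tr a=a(s_i^*)^{-1}(E_i\tr s_i^*)
-(s_i^*)^{-1}(E_i\tr s_i^*)(K_i\tr a).
\]
This is the first formula. Taking adjoints gives
$F_i\tr a=x_i^*a-(K_i^{-1}\tr a)x_i^*$, and hence the second. Finally
$F_i\tr s_i^*=0$ and $F_iE_i\tr s_i^*=s_i^*$, so
$F_i\tr x_i=q_i^{-1}(q_i^{-2}-1)^{-1}$. This is (\ref{boson}).
\end{proof}

Put $N_i=1+q_i^{-3}(1-q_i^2)^2x_i^*x_i$. By (\ref{boson}) we have
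$N_ix_i^*=q_i^2x_i^*N_i$, and $\pi(N_i)=q_i^{-2}$ on the kernel of
$\pi(x_i^*)$. The operator $\pi(N_i)$ is self-adjoint on each $H_\beta$, and
$\pi(x_i^*)$ lowers $\beta$. Hence all eigenvalues of $\pi(N_i)$ lie in
$q_i^{2\Z}$.

\subsection{A regularity lemma}

We identify $\E'$ with a subalgebra of the algebra $\mathcal B$ of
holomorphic maps from $T'$ to the bounded operators on $H$. For
$b\in\mathcal B$ and $\nu\in P$ define
\[
(K_\nu\tr b)(t)=b(tq^\nu),\qquad
(E_i\tr b)(t)=\pi_t(x_i)b(tq^{\alpha_i})-b(t)\pi_t(x_i).
\]
The last expression is understood as a sesquilinear form on $H^\fin$.

\begin{lemma}\label{l-reg}
Any subspace of $\mathcal B$ which is stable under all $K_\nu\tr$ and
$E_i\tr$ is contained in $\E'$.
\end{lemma}

\begin{proof}
Formula (\ref{haar}) extends $h$ and $\|\cdot\|_2$ to $\mathcal B$. The
operators $\pi_t(\tau^n)$ converge in norm to the projection onto $H_0$,
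on which $s_\lambda$ and $s_\lambda^*$ act by $t^{\pm\lambda}$. As $e_0$ is
cyclic, $A$ is dense in $\mathcal B$ for $\|\cdot\|_2$. Thus
$\mathcal B\subset L^2$.

By Cauchy's theorem $h(K_\nu\tr b)=h(b)$. Suppose that
$E_i\tr b\in\mathcal B$. The operator
$\pi(\tau x_i)=q_i^2\pi(x_i\tau)$ is of trace class, and
$\pi_t(x_i)=t^{\alpha_i}\pi(x_i)$. Shifting the contour in the first term
and using the trace property in the second, we find $h(E_i\tr b)=0$. Apply
both identities to $ab$ with $a\in A$. This gives
$h(a(X\tr b))=h((S^{-1}(X)\tr a)b)$ for $X=K_\nu,E_i$, and therefore
$(X\tr b)_\lambda=X\tr b_\lambda$.

Now let $b$ lie in the given subspace. Then
$\sum_\lambda\|X\tr b_\lambda\|_2^2<\infty$ for all $X$ in the algebra
$U^+$ generated by the $E_i$ and $K_\nu$. Take for $v$ the unitary
corepresentation of highest weight $\rho$, written in a basis of weight
vectors. The ${l^+}^k_j$ lie in $U^+$, one of them is $K_{-\rho}$, and
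$S({l^-}^j_k)=({l^+}^k_j)^*$. So the quantum trace of $(l^j_k)$, which is
central \cite[Chapter 10]{KS}, has the form $c=\sum_jX_j^*X_j$ with
$X_j\in U^+$. Evaluation on a highest weight vector shows that its
eigenvalue $c_\lambda$ on the $\lambda$-th component is at least
$C^{-1}q^{-2(\rho,\lambda)}$. For each $n$,
\[
\sum_\lambda c_\lambda^n\|b_\lambda\|_2^2
=\sum_{j_1,\dots,j_n}\sum_\lambda
\|X_{j_1}\cdots X_{j_n}\tr b_\lambda\|_2^2<\infty .
\]
Hence $b\in\E'$.
\end{proof}

\subsection{Vacuum vectors of bounded representations}

The next proposition adapts the highest weight argument of Soibelman and
Joseph to representations which do not preserve the involution.

\begin{prop}\label{p-vac}
Let $\sigma$ be a representation of $A$ by bounded operators on a Hilbert
space $\HH\ne0$ such that $\sigma(\tau)$ is compact and injective. Let
$t\in\tilde T$ and $d=\max_iq_i^2$.\\
(i) The only eigenvalue of $\sigma(\tau)$ of modulus greater than $d$ is
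$1$. It does occur, and its generalized eigenspace is
$V=\ker(\sigma(\tau)-1)$.\\
(ii) There is a homomorphism $\Theta:P\to GL(V)$ with
$\Theta_{w_0\lambda}=t^\lambda\sigma(s_\lambda)^{-1}$ for dominant
$\lambda$. For $v\in V$ there is a linear map $g_v:H^\fin\to\HH$ such that
\begin{equation}\label{defg}
g_v\pi_t(a)e_0=\sigma(a)\Theta_\mu v\qquad
\text{for $a\in A$ of weight $(\mu,\nu)$.}
\end{equation}
For such $a$ one has $\sigma(a)g_{\Theta_\mu v}=g_v\pi_t(a)$.\\
(iii) There is a number $R$ such that $g_v$ has norm at most
$R^{(\rho,\beta)}\|v\|$ on $H_\beta$. If $\sigma$ and $t$ vary norm
continuously, then $R$ can be chosen locally constant.
\end{prop}

\begin{proof}
(i) We use (\ref{unitary}) for $\lambda=\rho$. If $c_j$ has degree
$\beta_j$, then (\ref{normal}) gives
\[
(1-\tau)\tau^n=\sum\nolimits_jq^{2n(\rho,\beta_j)}c_j\tau^nc_j^* .
\]
If $1-\sigma(\tau)$ were invertible, we would get
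$\|\sigma(\tau)^n\|\le Cd^n\|\sigma(\tau)^n\|$ for all $n$. Then
$\sigma(\tau)$ would be nilpotent, contrary to injectivity. So $1$ is an
eigenvalue.

The operator $\sigma(c_j^*)$ maps the generalized eigenspace of an
eigenvalue $\chi$ into that of $q^{-2(\rho,\beta_j)}\chi$. Suppose that
$|\chi|$ exceeds $d$ times the spectral radius. Then all $\sigma(c_j^*)$
vanish on this space, and (\ref{unitary}) shows that $\sigma(\tau)=1$
there. Thus the spectral radius is $1$, and (i) follows.

(ii) For the same reason $\sigma(c^*)V=0$ whenever $c\in A_+(\lambda)$ has
nonzero degree. The commuting operators $\sigma(s_\lambda)$ and
$\sigma(s_\lambda^*)$ preserve $V$, and by (\ref{unitary}) they are
inverse to each other on $V$. This defines $\Theta$.

Let $\Phi(a,v)$ be the right side of (\ref{defg}), extended linearly in
$a$. For $b$ of weight $(\mu,\nu)$ we have
$\sigma(b)\Phi(a,\Theta_\mu v)=\Phi(ba,v)$. It remains to show that
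$\Phi(a,V)=0$ if $a$ has degree $\beta$ and $\pi_t(a)e_0=0$. Write $a$ as a
combination of products $c\,c'^*$ of degree $\beta$, with weight vectors
$c\in A_+(\lambda)$ and $c'\in A_+(\lambda')$. Only the terms with
$c'\in\C s_{\lambda'}$ contribute to $\pi_t(a)e_0$ and to $\Phi(a,v)$.
This settles the case $\beta\notin Q_+$. For $\beta=0$ it suffices to note
that $s_\lambda s_{\lambda'}^*$ contributes $t^{\lambda-\lambda'}e_0$ and
$t^{\lambda-\lambda'}v$, respectively. For the other $\beta$ we use
induction on the height, based on
\begin{equation}\label{recur}
(1-q^{2(\rho,\beta)})\Phi(a,v)
=\sum\nolimits_j\sigma(c_j)\Phi(c_j^*a,\Theta_{\mu_j}v).
\end{equation}
Here $(\mu_j,\rho)$ is the weight of $c_j$, and (\ref{recur}) follows from
(\ref{unitary}).

(iii) By (\ref{recur}), for $\xi\in H_\beta$ and $\beta\ne0$ we have
\[
g_v\xi=(1-q^{2(\rho,\beta)})^{-1}\sum\nolimits_j
\sigma(c_j)\,g_{\Theta_{\mu_j}v}\,\pi_t(c_j^*)\xi .
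\]
Since $\pi_t(c_j^*)$ lowers the height, the bound follows by induction.
\end{proof}

\subsection{Flat bimodules and the vacuum bundle}

Let $M=p\E^r$, where $p$ is an idempotent matrix over $\E$. We identify
$\End_\E M$ with $pM_r(\E)p$.

\begin{defin}\label{d-bim}
We call $M$ a {\it flat bimodule} if it carries an action of the algebra
generated by the $E_i,F_i,K_i^{\pm1}$ which satisfies (\ref{leibniz}) for
$a\in\E$, and a unital homomorphism $\psi:A\to\End_\E M$, such that:
\begin{itemize}
\item[(a)] $K_i\psi(a)=\psi(K_i\tr a)K_i$ for $a\in A$.
\item[(b)] For $s=s_\lambda$ and $s=s_\lambda^*$ the element $\psi(s)$ is
invertible in $pM_r(\E_\loc)p$, and the matrices $\psi(s)s^{-1}$ and
$\psi(s)^{-1}s$ have entries in $\E$.
\item[(c)] $E_im=\psi(x_i)K_im-mx_i$ and $f_im=\psi(y_i)K_im-my_i$ for
$m\in M$.
\end{itemize}
\end{defin}

Flat bimodules have duals. On the space $M^\vee=\mathrm{Hom}_\E(M,\E)$ of
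row vectors put $(X\varphi)(m)=X_{(1)}\tr\varphi(S(X_{(2)})m)$. Then
\begin{equation}\label{pairing}
X\tr\varphi(m)=(X_{(1)}\varphi)(X_{(2)}m).
\end{equation}
Together with (\ref{inner}) and (c) this gives
$E_i\varphi=x_iK_i\varphi-\varphi\psi(x_i)$, and likewise for $f_i$. Let
$M^\dagger=p^*\E^r$ with $X\varphi^*=(S(X)^*\varphi)^*$ and
$\psi^\dagger(a)=\psi(a^*)^*$. Taking adjoints, we see that $M^\dagger$
satisfies (a)--(c). For (b) note that $s$ is normal, so it does not matter
on which side it is written.

Fix a flat bimodule $M\ne0$. The map $m\mapsto K_i\tr(K_i^{-1}m)$ is an
$\E$-linear isomorphism from $M$ to $(K_i\tr p)\E^r$. By this remark and
(\ref{leibniz}) there are matrices $\gamma_i,a_i,b_i\in M_r(\E)$ such that
\begin{equation}\label{potential}
\begin{gathered}
K_i\tr m=\gamma_iK_im,\\
E_im=E_i\tr m+a_i(K_i\tr m),\qquad f_im=f_i\tr m+b_i(K_i\tr m).
\end{gathered}
\end{equation}
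We take $\gamma_i=\gamma_ip$. Comparing (c) with (\ref{inner}), we obtain
\begin{equation}\label{psix}
\psi(x_i)=(x_i+a_i)\gamma_i,\qquad\psi(y_i)=(y_i+b_i)\gamma_i .
\end{equation}

For $t\in\tilde T$ let $\sigma_t=\pi_t\circ\psi$, acting on
$\HH_t=\pi_t(p)H^r$. These spaces are nonzero, since $\pi_t(p)$ is a norm continuous
family of idempotents and $p\neq0$. By (b) the operator $\sigma_t(\tau)$ is
compact and injective, and its eigenvectors lie in $(H^\infty)^r$. So
Proposition \ref{p-vac} yields spaces $V_t$ and maps
$g_v:H^\fin\to(H^\infty)^r$ for $v\in V_t$. By part (ii) of that
proposition,
\begin{equation}\label{intertw}
\sigma_t(a)g_v=g_v\pi_t(a)\qquad\text{for $a\in A_\loc$ of weight $(0,\nu)$.}
\end{equation}
By part (i) the Riesz projections onto the $V_t$ depend holomorphically on
$t$. Hence the $V_t$ form a holomorphic vector bundle $\V$ of finite rank
on $\tilde T$, which we call the {\it vacuum bundle}. If $v$ is a
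holomorphic section and $\xi\in H^\fin$, then $g_{v(t)}\xi$ is holomorphic
by (\ref{defg}).

The operator $\gamma_i(t)=\pi_t(\gamma_i)$ maps $\HH_t$ onto
$\HH_{tq^{\alpha_i}}$. Condition (a) says that
$\gamma_i(t)\sigma_t(K_i\tr a)=\sigma_{tq^{\alpha_i}}(a)\gamma_i(t)$.
So $\gamma_i(t)$ maps $V_t$ onto $V_{tq^{\alpha_i}}$, it commutes with
$\Theta$, and
\begin{equation}\label{gequiv}
\gamma_i(t)g_v=g_{\gamma_i(t)v}.
\end{equation}
The formula $v(tq^{\alpha_i})=\gamma_i(t)(K_iv)(t)$ defines commuting
operators $K_i$ on the sections of $\V$. The torus $T'$ is the product of
the subgroups $\alpha_i^\vee(\C^\times)$, and
$q^{\alpha_i}=\alpha_i^\vee(q_i)$. By means of the $K_i^2$ the bundle $\V$
therefore descends to
\[
Z\times\prod\nolimits_i\C^\times/q_i^{2\Z}.
\]
The Riesz projections for $M^\dagger$ at $t$ are the adjoints of those for
$M$ at $\bar t^{-1}$. Thus $v\mapsto v(\bar t^{-1})^*$ identifies the
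sections of the vacuum bundle of $M^\dagger$ with those of $\V^*$. By
(\ref{pairing}) it takes $K_i$ to the inverse of the dual action of $K_i$.

\subsection{Triviality of the vacuum bundle}

The following estimate is the central step of the paper.

\begin{lemma}\label{l-gap}
Fix $i$ and $t_0\in\tilde T$, and consider the curve
$t(z)=t_0\alpha_i^\vee(z)$, $z\in\C^\times$. There is a constant $C$ such
that for all holomorphic sections $v$ of $\V$ along this curve and all
$\chi\in\C$,
\[
\operatorname{dist}(\chi,q_i^{2\Z})\,\|v\|\le C\,\|K_i^2v-\chi v\|.
\]
The norms are $L^2$-norms on the circle $|z|=1$.
\end{lemma}

\begin{proof}
We drop the index $i$, and in particular write $q$ for $q_i$. All constants
below are uniform for $t$ in compact sets. Let $e_n$ be the unit vector in
the direction of $\pi(x)^ne_0$. By (\ref{boson}),
\[
\pi(N)e_n=q^{-2n-2}e_n,\qquad\pi(x)e_n=k_ne_{n+1},\qquad
\pi(x^*)e_n=k_{n-1}e_{n-1},
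\]
where $k_n=\mathrm{const}\cdot q^{-n}(1-q^{2n+2})^{1/2}$. For $v\in V_t$ put
$v_n=g_ve_n$.

{\it Step 1. We have $C^{-1}\|v\|\le\|v_n\|\le C\|v\|$ for all $n$.}
By (\ref{intertw}), $\sigma_t(ss^*)v_n=q^{2n}v_n$. By (b) it follows that
$\|\pi(s)^{-2}v_n\|\le Cq^{-2n}\|v_n\|$. The Cauchy--Schwarz inequality
gives $\|\pi(s)^{-1}v_n\|\le Cq^{-n}\|v_n\|$. Since $s$ and $s^*$ are
normal,
\begin{equation}\label{order}
\|\pi_t(b)v_n\|\le C_b\,q^{-n}\|v_n\|\qquad\text{for }
b\in M_r(\E+\E x\E+\E x^*\E).
\end{equation}
By (\ref{psix}) this applies to $\psi(x)$ and $\psi(x^*)$. Using
(\ref{intertw}) we get $\|v_{n\pm1}\|\le C\|v_n\|$. Now put
$\xi=\gamma(t)v_n$. From (\ref{psix}) and (\ref{intertw}),
\[
\pi(x)\xi=k_nv_{n+1}+O(\|v_n\|),\qquad
\pi(x^*)\xi=k_{n-1}v_{n-1}+O(\|v_n\|).
\]
On the other hand (\ref{boson}) gives
$\|\pi(x)\xi\|=q^{-1}\|\pi(x^*)\xi\|+O(\|\xi\|)$. Consequently
$\|v_{n+1}\|=(1+O(q^n))\|v_{n-1}\|$. The claim follows because
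$\sum q^n$ converges.

{\it Step 2.} By (\ref{inner}) we have
$\gamma x=x(K\tr\gamma)-E\tr\gamma$. Hence (\ref{psix}) yields
\[
\psi(N)=N\,(K\tr\gamma)\,\gamma+b
\]
with $b$ as in (\ref{order}). Let $v$ be a section along the curve and
$u=K^2v$. By (\ref{gequiv}) the operator
$\pi_{t(z)}((K\tr\gamma)\gamma)$ sends $u_n(z)$ to $v_n(q^2z)$. Further
$\sigma_t(N)u_n=q^{-2n-2}u_n$ and $\pi_t(N)=\pi(N)$. Therefore
\[
\|q^{2n+2}\pi(N)v_n(q^2z)-u_n(z)\|\le Cq^n\|u_n(z)\|\qquad(|z|=1).
\]
The operator $\xi(z)\mapsto q^{2n+2}\pi(N)\xi(q^2z)$ is diagonal in an
orthonormal basis of $L^2(S^1,H^r)$, with eigenvalues in $q^{2\Z}$. Thus
\[
\operatorname{dist}(\chi,q^{2\Z})\,\|v_n\|
\le\|(u-\chi v)_n\|+Cq^n\|u_n\| .
\]
Apply Step 1 to the three terms and let $n\to\infty$.
\end{proof}

\begin{prop}\label{p-triv}
The bundle $\V$ on $Z\times\prod_i\C^\times/q_i^{2\Z}$ is the pullback of a
holomorphic vector bundle on $Z$.
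\end{prop}

\begin{proof}
Restrict $\V$ to one of the elliptic curves of Lemma \ref{l-gap}. Sections
with $K_i^2v=\chi v$ are the maps to $\V$ from a line bundle of degree zero,
which is trivial exactly for $\chi\in q_i^{2\Z}$. A summand of positive
degree would have nonzero such sections for every $\chi$, by the Riemann--Roch
theorem. This contradicts the lemma. The same argument for $M^\dagger$
excludes summands of negative degree.

By \cite{At} an indecomposable bundle of degree zero has a frame over $\C^\times$ in which
$K_i^2$ acts by a constant Jordan block. By the lemma its eigenvalue $\chi$
lies in $q_i^{2\Z}$. If the block had size at least two, there would be
sections $v^0\ne0$ and $v^1$ with
$(K_i^2-\chi-\delta)(v^0+\delta v^1)=-\delta^2v^1$ for all $\delta$. For
small $\delta$ this contradicts the lemma again.

So $\V$ is trivial on all fibres of the projection which forgets the
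$i$-th curve, for every $i$. Taking direct images along these projections
one after another gives the assertion.
\end{proof}

\subsection{Horizontal sections}

For a $U^0$-module $M$ we put
\[
M^0=\{m\in M\mid E_im=f_im=0\text{ and }K_i^2m=m\text{ for all }i\}.
\]
By the Peter--Weyl decomposition, $\E^0=\E(Z)$.

\begin{lemma}\label{l-hor}
Let $v$ be a holomorphic section of $\V$ over $\tilde T$ with
$K_iv=\epsilon(\alpha_i)v$, where $\epsilon:Q\to\{\pm1\}$ is a character.
Let $J$ act by $\epsilon(\beta)$ on $H_\beta$. Then there is an element
$m_v\in M^0$ such that $\pi_t(m_v)=g_{v(t)}J$ on $H^\fin$ for all $t$.
\end{lemma}

\begin{proof}
Put $g(t)=g_{v(t)}J$. By (\ref{gequiv}), (\ref{psix}) and (\ref{intertw}),
\begin{equation}\label{leaf}
\begin{gathered}
g(tq^{\alpha_i})=\epsilon(\alpha_i)\gamma_i(t)g(t),\\
\pi_t(x_i+a_i)\,g(tq^{\alpha_i})=g(t)\pi_t(x_i),\qquad
\pi_t(y_i+b_i)\,g(tq^{\alpha_i})=g(t)\pi_t(y_i).
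\end{gathered}
\end{equation}
In view of (\ref{potential}) and (\ref{inner}) these are the equations
$K_ig=\epsilon(\alpha_i)g$ and $E_ig=f_ig=0$. So we only have to show that
$g$ belongs to $M$.

Fix $z\in Z$ and let $t$ run through $T'\times\{z\}$. By Proposition
\ref{p-vac}(iii) there is a $k$ such that $m(t)=g(t)\pi_t(s_{k\rho})$ is a
bounded holomorphic function near a compact fundamental domain for the
translations by $q^Q$. By the first equation in (\ref{leaf}) the entries
of $m$ lie in $\mathcal B$. Since $E_i\tr s_{k\rho}=0$, the second equation
gives $E_i\tr m=-a_i(K_i\tr m)$. Hence the left $\E'$-module generated by
the translates of the entries of $m$ satisfies the assumption of Lemma
\ref{l-reg}. Thus $m$ has entries in $\E'$.

The same $k$ works in a neighbourhood of $z$. There all $X\tr m$,
$X\in U^+$, are holomorphic functions of $z$ with values in $L^2$. By the
last formula in the proof of Lemma \ref{l-reg}, $m$ is then holomorphic in $z$
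with values in $\E'^r$.

If $g\,a$ has entries in $\E'$ for some $a\in A$, then by the third equation
in (\ref{leaf}) so has $f_i(g\,a)=g\,(f_i\tr a)$. Starting from
$a=s_{k\rho}$, we reach in this way all entries $u_{1j}$ of one row of the
corepresentation of highest weight $k\rho$. Therefore
$g=\sum_j(g\,u_{1j})S(u_{j1})$ has entries in $\E'$, and they depend
holomorphically on $z$. As $pg=g$, we have $g\in M$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{t-bim}
For a flat bimodule $M$ the $\E(Z)$-module $M^0$ is finitely generated and
projective, and the multiplication map $M^0\otimes_{\E(Z)}\E\to M$ is
bijective.
\end{thm}

\begin{proof}
Let $W$ and $W'$ be the spaces of sections of $\V$ and $\V^*$ fixed by all
$K_i^2$. By Proposition \ref{p-triv} they are finitely generated projective
$\E(Z)$-modules which are dual to each other, and their values span all
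fibres. The $K_i$ act on them as commuting involutions. So Lemma
\ref{l-hor} gives an $\E(Z)$-linear map $v\mapsto m_v$ from $W$ to $M^0$.
Applied to $M^\dagger$, it gives an $\E(Z)$-linear map $v'\mapsto\varphi_{v'}$ from $W'$
to $(M^\vee)^0$. We obtain maps
\[
W\otimes_{\E(Z)}\E\longrightarrow M\longrightarrow
\mathrm{Hom}_{\E(Z)}(W',\E)=W\otimes_{\E(Z)}\E .
\]
By (\ref{pairing}) the element $\varphi_{v'}(m_v)$ lies in $\E^0=\E(Z)$. It
therefore equals its matrix entry at $e_0$, which is
$\langle v',v\rangle$. So the composite map is the identity.

By (\ref{defg}) for $M^\dagger$, the common kernel of the operators
$\pi_t(\varphi_{v'})$ on $\HH_t$ is
\[
\{\xi\in\HH_t\mid v'(t)\sigma_t(a)\xi=0\text{ for all }a\in A,\ v'\in W'\}.
\]
This is a closed invariant subspace which meets $V_t$ trivially. By
Proposition \ref{p-vac}(i) it is zero. Hence the second map is injective,
and both maps are bijective. Finally $M^0\cong(W\otimes_{\E(Z)}\E)^0=W$.
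\end{proof}

\section{Classification of flat connections on $G_q$}\label{s-class}

\subsection{The main results}

We use the notation of \ref{ss-constr}. A nondegenerate flat connection on
$M$ induces an action of $U^{\rm ev}$ on $\tilde M$ by (\ref{leibniz}). The
group $\Xi$ and the $K_{2\mu}$, $\mu\in\Lambda$, preserve the space
$\tilde M^0$.

\begin{thm}\label{t-main}
Let $G$ be a connected complex reductive group and $0<q<1$. The functor
$W\mapsto M(W)$ is an equivalence from the category of
$\pi_1(G)\times\pi_1(G^\vee)$-equivariant holomorphic vector bundles on
$\z$ to the category of vector bundles on $G_q$ with a nondegenerate flat
connection. Its inverse is $M\mapsto\tilde M^0$.
\end{thm}

In the following corollaries all connections are flat and nondegenerate.
For a free module we write $\nabla=\mathrm d+\omega$, and $\theta$ denotes
the biinvariant form of $\Gamma(v)$ with $\mathrm da=\theta a-a\theta$, see \cite[2.2]{HS}.

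\begin{cor}\label{c-ss}
If $G$ is semisimple, then connections on $G_q$ correspond to finite
dimensional representations of the finite abelian group
$\pi_1(G)\times\pi_1(G^\vee)$. If $G$ is simply connected, then every
bundle with a connection is free. In a suitable basis
\[
\omega=\operatorname{diag}(\zeta_1(v)-1,\dots,\zeta_r(v)-1)\,\theta
\]
for every nontrivial irreducible $v$. Here the $\zeta_j$ are central
elements of $G$, unique up to order, and $\zeta_j(v)$ is the scalar by
which $\zeta_j$ acts on $v$.
\end{cor}

\begin{cor}\label{c-gl}
For the standard scalar product, connections on $GL_q(N)$ correspond to
holomorphic vector bundles on the elliptic curve $\C^\times/q^{2\Z}$.
\end{cor}

\begin{cor}\label{c-dual}
Give $G^\vee$ the dual scalar product, and let
$\log q\cdot\log q^\vee=\pi^2$. Then the categories of connections on $G_q$
and on $G^\vee_{q^\vee}$ are equivalent.
\end{cor}

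The relation between $q$ and $q^\vee$ is the one known from Faddeev's
modular double \cite{Fa}.

\subsection{Proof of the main results}

It remains to pass from connections to flat bimodules. The idea is that
left multiplication can be expressed through right multiplication and the
two actions of $U$.

\begin{lemma}\label{l-summand}
Let $M$ be a vector bundle on $G_q$ with a nondegenerate flat connection.
Then $\tilde M$ is a direct summand of a flat bimodule, compatibly with the
actions of $\E$ and $U^0$.
\end{lemma}

\begin{proof}
Let $\D^0$ be the algebra of operators on $A$ generated by the $R_a$,
$a\in A$, and by both actions of $U^0$. The discussion in \ref{ss-basic}
applies to the operators $R_b\circ(X\tr)$ on $\OO(\tilde G_q)$ with
$b\in\OO(\tilde G_q)$ and $X\in\F$. The operators $K^r_{-2\lambda}$ and $K^l_{-2\lambda}$,
$\lambda\in\Lambda$, are bijective on $\tilde M$, because they are the
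semilinear extensions of those on $M$. Hence $\D^0$ acts on $\tilde M$, by
continuous $\E(Z)$-linear operators.

For $(\mu,\nu)\in P\times P$ put $\kappa_{\mu,\nu}=K^l_\mu K^r_\nu$. These
operators normalize $\D^0$. By Lemma \ref{l-fields}(ii) for $G'$ and by
(\ref{parity}), we have $\kappa_{-2\lambda,2\lambda}\in\D^0$ for dominant
$\lambda\in P$. Therefore $\D^0$ contains $\kappa_{\mu,\nu}$ for all
$(\mu,\nu)$ in the subgroup
\[
\Sigma=\{(2\mu,2\nu)\mid\mu,\nu\in P,\ \mu+\nu\in Q\},
\]
which has finite index. Form the external direct sum
\[
\D^1=\bigoplus_{(\mu,\nu)\in(P\times P)/\Sigma}\kappa_{\mu,\nu}\D^0,
\]
with multiplication given by composition. Any identity between operators
on $A$ which is homogeneous for this grading holds in $\D^1$. The module
$M^1=\D^1\otimes_{\D^0}\tilde M$ is a finite direct sum of twists of
$\tilde M$ by automorphisms $\kappa_{\mu,\nu}$ of $\E$. It is thus a vector
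bundle on $\tilde G_q$ which has $\tilde M$ as a summand. The operators
$E_i\tr$, $f_i\tr$ and $\kappa_{0,\alpha_i}$ define on it an action as required in
Definition \ref{d-bim}.

Let $\mathbf r$ be the universal $r$-form of $A$ and $\bar{\mathbf r}$ its
inverse. Then
\[
ab=\bar{\mathbf r}(a_{(1)}\otimes b_{(1)})\,b_{(2)}a_{(2)}\,
\mathbf r(a_{(3)}\otimes b_{(3)}).
\]
The universal $R$-matrix is the operator $q^{(\mu,\nu)}$ on weight vectors
times a sum of tensors of words in the $E_i$ with words in the $F_i$ of
opposite weight \cite[8.3]{KS}. So for $a$ of weight $(\mu,\nu)$ we have
$\bar{\mathbf r}(a\otimes\cdot)\in U^0K_{-\mu}$ and
$\mathbf r(a\otimes\cdot)\in U^0K_\nu$. It follows that
$L_a\in\kappa_{-\mu,\nu}\D^0$. Placing $L_a$ in this component defines a
homomorphism $A\to\D^1$. Its image commutes with all $R_b$. By continuity
we get a homomorphism $\psi:A\to\End_\E M^1$.

Condition (a) is clear. By (\ref{normal}) we have
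$L_s=R_s\kappa_{-w_0\lambda,\lambda}$ for $s=s_\lambda$ and
$s=s_\lambda^*$. Both identities are homogeneous, since
$(2w_0\lambda,-2\lambda)\in\Sigma$. Thus $\psi(s)$ maps $M^1$ bijectively
onto $M^1s$, which is (b). Finally, after clearing denominators the
identities (\ref{inner}) are homogeneous, since $(0,2\alpha_i)\in\Sigma$.
This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The conclusion of Theorem \ref{t-bim} passes to direct summands. By Lemma
\ref{l-summand} it holds for $\tilde M$. Hence $W=\tilde M^0$ is a
$\Pi$-bundle, and $W\otimes_{\E(Z)}\E\to\tilde M$ is bijective. This map
commutes with $\Xi$, and by (\ref{leibniz}) it commutes with $U^{\rm ev}$. Taking
$\Xi$-invariants gives a natural isomorphism $M(\tilde M^0)\cong M$.
Conversely, for any $\Pi$-bundle $W$ we have
$\widetilde{M(W)}{}^0=(W\otimes_{\E(Z)}\E)^0=W$, because $\E^0=\E(Z)$.
\end{proof}

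\begin{proof}[Proof of Corollary \ref{c-ss}]
Here $\z=0$. If $G$ is simply connected, then $\Pi=\Lambda/Q$ is the
character group of the centre. So $W$ is a sum of lines on which $K_{2\mu}$
acts by $\zeta^\mu$ for some central $\zeta$. By (\ref{parity}) the element
$l^j_k$ acts on such a line by $\zeta(v)\delta_{jk}$. This is the asserted
formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-gl}]
Both factors of $\Pi$ are infinite cyclic. If the trace is used as the
coordinate on $\z$, their generators act by $2\pi\mathrm i$ and $2\log q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-dual}]
For $G^\vee_{q^\vee}$ the element
$(\eta,\mu)\in\Lambda^\vee/Q^\vee\times\Lambda/Q$ acts on $\z$ by
$2\log q^\vee\cdot\mathrm{pr}(\eta)+2\pi\mathrm i\,\mathrm{pr}(\mu)$.
Multiplication by $(\log q)/(\pi\mathrm i)$ turns this into the action of
$(-\eta,\mu)$ for $G_q$.
\end{proof}

\section{Necessity of the assumptions}\label{s-deg}

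In this section $G=SL(2)$ and $(\alpha,\alpha)=2$. We omit the index $i$.
Here $K^{-1}\in\F$, and $U^{\rm ev}$ is generated by $E$, $f$ and
$K^{\pm1}$. The first example shows that entire gauge transformations are
needed even for polynomial connections.

\begin{ex}\label{e-irr}
Let $B(u)=\left(\begin{smallmatrix}1+u^2&u\\u&1\end{smallmatrix}\right)$ and
$Y(u)=B(u)^{-1}B(qu)^{-1}B(q^2u)^{-1}\cdots$. This is an invertible entire
matrix function with $Y(qu)=B(u)Y(u)$. Put $g=Y(s)\in GL_2(\E)$. Then
$E\tr g=0$, $K\tr g=B(s)g$, and
\[
F\tr g=(F\tr s)\,\frac{Y(s)-Y(q^{-2}s)}{(1-q^{-2})s}\in M_2(A)\,g .
\]
So the nondegenerate flat connection $Xm=g\,(X\tr(g^{-1}m))$ has
coefficients in $A$. Comparison of degrees shows that
$y(qu)=B(u)y(u)$ has no nonzero polynomial solution. Hence the connection
has no nonzero horizontal section in $A^2$.\qed
\end{ex}

\begin{ex}
The constant solutions of the reflection equation \cite{KuS} give a
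two-parameter family of characters $\chi$ of $\F$ with $\chi(K^{-1})=0$. The
formula $Xa=\chi(X_{(1)})X_{(2)}\tr a$ defines a flat connection on $\E$
for which $K^{-1}$ acts by zero. It is not of the form $M(W)$.\qed
\end{ex}

The last example shows that bijectivity of the operators $K^r_{-2\lambda}$
alone is not enough.

\begin{ex}
Let $e\in\mathcal B$ be the projection onto $H_0$. We have $ss^*e=e$ and
$E\tr e=xe\in Ae$. So Lemma \ref{l-reg} applies to $Ae$, and $e\in\E$. The
vector bundle $M=e\E$ is stable under right multiplication by $\E_\loc$, in
particular by the central element $c=s(s^*)^{-1}$. Put $Km=K\tr m$ and
\[
Em=c\,(K\tr m)-mx,\qquad
fm=-\frac{q}{(1-q^2)^2}\,c^{-1}(K\tr m)-my .
\]
From $K\tr c=q^2c$ and (\ref{boson}) one obtains
$Ef-q^{-2}fE=q^{-2}(K^2-1)/(q-q^{-1})$. So this is an action of
$U^{\rm ev}$, and it satisfies (\ref{leibniz}) by (\ref{inner}). Thus $M$
carries a flat connection for which $K$ is bijective. But $M\ne0$ and
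$\varepsilon(e)=\varepsilon(ss^*e)=0$, so $M$ is not free and hence not of the
form $M(W)$.\qed
\end{ex}

\end{document}
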